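# Random flux, complex advection, and a solvable chiral phase fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute exactly the band-center Lyapunov spectrum of a square-lattice particle with random flux and random hopping amplitudes drawn from a complex Dirichlet law. On a cylinder of any even circumference $L$, the exponents are averages in a determinantal Coulomb gas. When the bonds along the cylinder are staggered by any amount $0<|b|<2\sqrt2\ln(1+\sqrt2)$, we prove that the smallest exponents are asymptotically equally spaced, with an explicit spacing proportional to $1/L$. The localization length therefore grows at least linearly with $L$. On commensurate widths the exponents acquire the ratios $1:3:5:\cdots$ found numerically by Miller and Wang. The disorder is short-ranged and of fixed strength.

---

We consider a quantum particle on the square lattice, rolled into a cylinder $(x,y)\in\mathbb Z\times\mathbb Z_L$ of even circumference $L\ge4$. Call a site white if $x+y$ is odd, and black otherwise. At a white site $w$ the Hamiltonian acts by

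$$(H\psi)_w=e^{b}t_E\,\psi_{w+\mathbf e_x}+e^{-b}t_W\,\psi_{w-\mathbf e_x}+t_N\,\psi_{w+\mathbf e_y}+t_S\,\psi_{w-\mathbf e_y},\tag{1}$$

and hermiticity fixes its action at black sites. The hoppings $(t_E,t_W,t_N,t_S)$ are the vector $(-1,u_W,u_N,u_S)$ scaled to unit length. The complex numbers $u$ are drawn independently at each white site from the law

$$u_W+u_N+u_S=1,\qquad \text{density}\ \propto\ |u_Wu_Nu_S|^{-3/2}\,d^2u_N\,d^2u_S .\tag{2}$$

This is the density $\prod_e|t_e|^{-3/2}$ on the projective plane $\sum_et_e=0$, so it treats the four bonds alike. The flux through each plaquette is random and symmetric about zero. The real constant $b$ staggers the bonds along the cylinder. In the language of Miller and Wang [1], Eq. (1) is a random-flux model with a complex vector potential. Read as a complex velocity field, $t$ is incompressible at white sites, like the flow that advects their passive scalar.

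Reference [1] singled out the band center $E_c$ of such models as a point of sublattice symmetry, and argued that a Lyapunov exponent vanishes there on odd strips. For even widths it found numerically a localization length proportional to $L$, and exponents in the ratios $2n-1$ which persist for complex vector potentials. Later numerics agree [2]. Sigma models [3] and continuum Dirac fermions [4] predict a line of critical points, and a Fokker–Planck theory of weakly disordered wires explains the parity effect and the role of staggering [5]. The exact or rigorous treatments of wires known to us either mix the channels isotropically, which erases the transverse geometry [6], or keep the width fixed [7]. We know of no proof of the $1/L$ scaling, or of the ratio law, for a two-dimensional lattice with short-range disorder of fixed strength.

We give such a proof for model (1). We first obtain all $2L$ exponents exactly at every even width, and then expand them through order $1/L$. The method needs the law (2). It does not settle the two particular ensembles simulated in [1], unimodular hopping and real incompressible flow.

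At $E_c=0$ the sublattices decouple. Writing $\psi=e^{-bx}f$ on black sites gives

$$f(x+1,y)=u_Wf(x-1,y)+u_Nf(x,y+1)+u_Sf(x,y-1).\tag{3}$$

Let $f_y$ be the last computed value in row $y$. Each column overwrites the $f_y$ of one parity. The resulting matrices and their inverses have integrable logarithmic norms, and we call their Lyapunov exponents per column $\gamma_1\ge\dots\ge\gamma_L$.

The current across a vertical line is a conserved, nondegenerate pairing of black with white solutions, with log-integrable coefficients. The full transfer matrix therefore has exponents $\pm(\gamma_k-b)$. We list the numbers $|\gamma_k-b|$ increasingly as $\lambda_L^1\le\lambda_L^2\le\cdots$ and set $\xi_L=1/(L\lambda_L^1)$, as in [1].

Recursion (3) has the same law when run backwards, so $\gamma_{L+1-k}=-\gamma_k$ and we may take $b\ge0$. Since $f\equiv1$ is a solution, $\gamma_{L/2}=\gamma_{L/2+1}=0$. It remains to find $\gamma_k$ for $k<L/2$.

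To state the answer, let $\Lambda$ be the set of points $\zeta=n/2+i\nu$ with $n\in\mathbb Z$ and $\nu\in\mathbb R$. Integration over $\Lambda$ means summing over $n$ and integrating over $\nu$. Put $\zeta^+=|n|/2+i\nu$ and $\Psi=\Gamma'/\Gamma$, and define

$$V(\zeta)=\ln\left|\frac{\Gamma(\frac58+\zeta^+)\Gamma(\frac78+\zeta^+)}{\Gamma(\frac18+\zeta^+)\Gamma(\frac38+\zeta^+)}\right|,\qquad
F(\zeta)=\tfrac12\left[\Psi(\tfrac38+\zeta)+\Psi(\tfrac58+\zeta)-\Psi(\tfrac18+\zeta)-\Psi(\tfrac78+\zeta)\right].\tag{4}$$

**(A)** *For every even $L$ and every $1\le k<L/2$,*

$$\gamma_1+\dots+\gamma_k=\Big\langle\sum_{j=1}^k\operatorname{Re}F(\zeta_j^+)\Big\rangle,\tag{5}$$

*where the average is over $\Lambda^k$ with weight $|\Delta(\zeta)|^2\prod_je^{-LV(\zeta_j)}$ and $\Delta(\zeta)=\prod_{i<j}(\zeta_i-\zeta_j)$.*

For large $L$ the spectrum follows an explicit curve. With $\nu=\sqrt{R^2+\tau^2}$ under the integrals, set

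$$\rho(\nu)=\frac{\sqrt2\cosh2\pi\nu}{\cosh4\pi\nu},\qquad
\kappa(R)=\frac12-\int_{-\infty}^{\infty}\rho(\nu)\,d\tau,\qquad
g(R)=\int_{-\infty}^{\infty}\frac{\tanh2\pi\nu}{\nu}\,\rho(\nu)\,d\tau .\tag{6}$$

Both integrands have negative derivatives with respect to $\nu^2$, so $\kappa'>0$ and $g'<0$ for $R>0$. As $R$ runs from $0$ to $\infty$, $\kappa$ rises from $0$ to $\frac12$, and $g$ falls from $b_c=2\sqrt2\ln(1+\sqrt2)$ to $0$. Define $\hat\gamma$ by $\hat\gamma(\kappa(R))=g(R)$.

**(B)** *If $L\to\infty$ and $k/L$ tends to a limit in $(0,\frac12)$, then*

$$\gamma_k=\hat\gamma\Big(\frac{k-\frac12}{L}\Big)+o(1/L).\tag{7}$$

Now fix $0<b<b_c$. Solve $g(R)=b$, and put $\kappa=\kappa(R)$ and $\sigma=-\kappa'(R)/g'(R)$, which is finite and positive. For bounded $k-\kappa L$, Eq. (7) reads

$$\gamma_k-b=\frac{\kappa L+\frac12-k}{\sigma L}+o(1/L).\tag{8}$$

Since the $\gamma_k$ are ordered, these are the exponents closest to zero. Thus $\liminf\xi_L\ge2\sigma$ over *all* even widths, and the spacing is asymptotic to $1/\sigma L$. Along any sequence of widths for which the distance from $\kappa L$ to the integers tends to zero,

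$$\lim L\lambda_L^{2n-1}=\lim L\lambda_L^{2n}=\frac{2n-1}{2\sigma},\qquad \lim\xi_L=2\sigma .\tag{9}$$

Such widths exist for every $\kappa$. Equation (9) contains the pairing, the scale invariance and the ratio law of [1]. If instead $\kappa L$ approaches the half-integers, then $L\lambda_L^1\to0$ and the subsequent pairs tend to $n/\sigma$, which is the pattern seen on odd strips [2]. For $\kappa=\frac14$ the two cases are $L\equiv0$ and $L\equiv2\pmod4$.

We now prove (A). The starting point is a complex version of the beta splitting behind solvable directed polymers [8], combined with a commutation of bidiagonal operators of the kind used in [9]. Positive weights on a cylinder have been treated for one and two polymers by Bethe ansatz [10]. A gas on $\Lambda$ with a squared Vandermonde also occurs in two-dimensional fishnet integrals [11].

For $\alpha,\beta>0$ with $\alpha+\beta<1$, let $\mathrm B(\alpha,\beta)$ be the law on $\mathbb C$ with density proportional to $|r|^{2\alpha-2}|1-r|^{-2\alpha-2\beta}$. Inversion $r\to1/r$ exchanges $\alpha$ and $\beta$. Write $[r]^\zeta=(r/|r|)^n|r|^{2i\nu}$. The complex beta integral [11] is

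$$\int[r]^\zeta\,|r|^{2\alpha-2}|1-r|^{-2\alpha-2\beta}d^2r=\pi\frac{\Gamma(1-\alpha-\beta)}{\Gamma(\alpha+\beta)}A_\alpha(\zeta)A_\beta(\bar\zeta),\qquad
A_\alpha(\zeta)=\frac{\Gamma(\alpha+\zeta^+)}{\Gamma(1-\alpha+\overline{\zeta^+})}.\tag{10}$$

By Stirling's formula it is $O\big((1+|\zeta|)^{-2\operatorname{Re}(1-\alpha-\beta)}\big)$, locally uniformly in complex $\alpha,\beta$.

Let $\beta<\beta'<1-\alpha$, and take independent $r\sim\mathrm B(\alpha,\beta)$ and $q\sim\mathrm B(1-\alpha-\beta',\alpha+\beta)$. Then

$$s=q+(1-q)r\sim\mathrm B(1-\beta',\beta)\quad\text{and}\quad v=r/s\sim\mathrm B(\alpha,\beta')\quad\text{are independent.}\tag{11}$$

Indeed, the inverse map is $r=sv$, $q=s(1-v)/(1-sv)$, with Jacobian $|s/(1-sv)|^2$. On substituting into the joint density, all powers of $|1-sv|$ cancel and the stated product remains.

We break (3) into elementary steps. An *up-move* at $y$ replaces $f_y$ by $qf_y+(1-q)f_{y+1}$, and a *down-move* replaces it by $qf_y+(1-q)f_{y-1}$. Moves act on arbitrary sequences on $\mathbb Z$, simultaneously at all sites congruent to $y$ modulo $L$.

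Consider a sequence $\phi$ whose ratios $r_y=\phi_{y+1}/\phi_y$ are $L$-periodic, and independent over one period with laws $\mathrm B(\alpha_y,\beta_y)$. Its *multiplier* is $z=\prod_{y=1}^Lr_y$. Call an up-move at $y$ *admissible* if $\beta_{y-1}>\beta_y$ and $q$ is an independent variable with law $\mathrm B(1-\alpha_y-\beta_{y-1},\alpha_y+\beta_y)$. By (11), it multiplies $\phi_y$ by $s\sim\mathrm B(1-\beta_{y-1},\beta_y)$. The new ratios are $r'_y=v$ and $r'_{y-1}=sr_{y-1}$. Define also

$$q'=\frac{s(1-r_{y-1})}{1-sr_{y-1}} .$$

Read (11) backwards, with $r_{y-1}$ in the role of $v$. It shows that $q'$ and the new ratios are all independent, that $\beta_{y-1}$ and $\beta_y$ have been exchanged, and that $q'\sim\mathrm B(1-\alpha_{y-1}-\beta_{y-1},\alpha_{y-1}+\beta_y)$. The multiplier is unchanged.

Down-moves are the mirror image. One is admissible if $\alpha_y>\alpha_{y-1}$ and $q\sim\mathrm B(1-\alpha_y-\beta_{y-1},\alpha_{y-1}+\beta_{y-1})$. It exchanges $\alpha_{y-1}$ and $\alpha_y$, multiplies $\phi_y$ by $s\sim\mathrm B(1-\alpha_y,\alpha_{y-1})$, and emits $q'\sim\mathrm B(1-\alpha_y-\beta_y,\alpha_{y-1}+\beta_y)$.

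Choose $(\alpha_y,\beta_y)=(\frac38,\frac18)$ on the rows about to be overwritten, and $(\frac18,\frac38)$ on the others. An admissible up-move at such a row has $q_1\sim\mathrm B(\frac14,\frac12)$, and the admissible down-move that follows has $q_2\sim\mathrm B(\frac12,\frac14)$. Together they give

$$(u_W,u_N,u_S)=\big(q_1q_2,\ (1-q_1)q_2,\ 1-q_2\big).$$

The Jacobian is $|q_2|^2$, and the resulting law is exactly (2). Hence (3) is a succession of admissible moves. Each has $s\sim\mathrm B(\frac58,\frac18)$, and the parameters return to their initial values after two columns.

To follow $k$ solutions at once, we attach to the ratios the operator

$$(Yf)_y=\frac{f_{y+1}-r_yf_y}{1-r_y},$$

which annihilates $\phi$ and fixes constants. If $T$ is an up-move at $y$ and $Y'$ is built from the new ratios, then

$$Y'T=T'Y,\tag{12}$$

where $T'$ is the up-move at $y-1$ with coefficient $q'$. To check this, note that only rows $y$ and $y-1$ are affected. In row $y$, both sides are the unique combination of $f_y,f_{y+1}$ that annihilates $\phi$ and fixes constants. In row $y-1$, the same two conditions make $(Y'Tf)_{y-1}$ an affine combination of $(Yf)_{y-1}$ and $(Yf)_y$, and the coefficient of $f_{y-1}$ identifies its weight as $q'$. For a down-move at $y$, $T'$ is likewise the down-move at $y$ with coefficient $q'$.

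In both cases $T'$ is admissible for the shifted parameters $(\alpha_y,\beta_{y+1})$. We therefore take independent ratios

$$r_y^{(j)}\sim\mathrm B(\alpha_y,\beta_{y+j-1}),\qquad j=1,\dots,k,$$

with joint law $P$, expectation $\mathbb E$, multipliers $z_j$, and operators $Y_j$. A move passes through $Y_k\cdots Y_1$ one factor at a time. The resulting map of the ratios and $q$ is birational and preserves every $z_j$. It carries product law to product law, with one pair of parameters exchanged.

Dividing each row of $Y_k\cdots Y_1$ by its leading coefficient gives a monic operator

$$(Xf)_y=f_{y+k}+\sum_{i=0}^{k-1}c_{y,i}f_{y+i}.$$

With $h_y=1+\sum_ic_{y,i}$ we have $Y_k\cdots Y_1=h^{-1}X$, and the extreme coefficients are

$$h_y=\prod_j\big(1-r^{(j)}_{y+k-j}\big),\qquad \frac{c_{y,0}}{h_y}=\prod_j\frac{-r_y^{(j)}}{1-r_y^{(j)}}.\tag{13}$$

The monodromy $M\in GL_k(\mathbb C)$ of the equation $Xf=0$ is the product of the $L$ companion matrices of the rows. Its eigenvalues are $z_1,\dots,z_k$. A generic $X$ has $k!$ factorizations, one for each ordering of these eigenvalues.

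We need the Jacobian of the factorization. Let $S$ be the shift. Moving the diagonal factors to the left gives $X=(S-\tilde r^{(k)})\cdots(S-\tilde r^{(1)})$. Here $\tilde r^{(j)}_y/r^{(j)}_y$ depends only on the earlier factors and has product one around the ring. Thus $\prod d^2\tilde r/|\tilde r|^2=\prod d^2r/|r|^2$.

Write $X=Z(S-\tilde r^{(1)})$, and let $\phi$ be annihilated by the last factor. Right division of a variation $\delta X$ by $S-\tilde r^{(1)}$ is a unitriangular operation. At fixed $\tilde r^{(1)}$ the quotient is $\delta Z$, and in general the remainder is $-Z(\phi\,\delta\tilde r^{(1)})/\phi$. So the Jacobian of $(Z,\tilde r^{(1)})\mapsto X$ is, up to sign, the determinant of $Z$ on sequences with multiplier $z_1$. That determinant is $\pm\prod_{j>1}(z_1-z_j)$. By induction, the Jacobian of $\tilde r\mapsto c$ is $\pm\Delta(z)$.

Let $\mathcal N$ be the normalizing constant of $P$. Combining this Jacobian with (13) and $\prod_y|c_{y,0}|=\prod_j|z_j|$ shows that the measure

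$$m(dX)=\mathcal N^{-1}\prod_y|c_{y,0}|^{2\alpha_y-k-1}\,|h_y|^{-2\alpha_y-2\beta_{y+k-1}}\,d^{2k}c_y\tag{14}$$

pulls back to $J(z)P$, where $J(z)=\prod_{i<j}|z_i-z_j|^2/|z_iz_j|$. Note that $m$ is a product over the rows of $X$.

Our stationary measure will be $\mu=\delta(M-1)\,m$, with the delta function taken relative to Haar measure. The condition $M=1$ says that all solutions are periodic. The fiber $M=1$ is thus the open set of $k$-planes $\ker X\subset\mathbb C^L$ whose cyclically consecutive minors are nonzero. The product of $k$ consecutive invertible companion matrices determines their rows by Cramer's rule, so these rows are coordinates on an open subset of $GL_k(\mathbb C)$. Hence $M$ is a submersion, and $\mu$ is a well-defined absolutely continuous measure on the Grassmannian.

A move defines a birational map $(X,q)\mapsto(X',q')$ without reference to the factorization. The operator $X'$ is fixed by $\ker X'=T\ker X$, and the final coefficient $q'$ by $h'^{-1}X'T=T'h^{-1}X$. Because $J$ is conserved, this map carries $m\otimes\mathrm{law}(q)$ to $m'\otimes\mathrm{law}(q')$, where $m'$ has the exchanged parameters.

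This is an identity between two densities and a Jacobian. By continuity it holds wherever $q\ne0,1$ and all $c_{y,0},h_y,c'_{y,0},h'_y$ are finite and nonzero. Comparing extreme coefficients shows that $q'$ is regular and differs from $0,1$ there. On this set the map is locally biholomorphic and generically injective, hence injective. The set and its image both meet the irreducible fiber $M=1$ in dense Zariski-open subsets.

Let $K$ be the matrix of $T:\ker X\to\ker X'$ in the coordinates $f_1,\dots,f_k$. Then $M'=KMK^{-1}$, so on the fiber $dM'=K\,dM\,K^{-1}$. Conjugation has determinant one, and $\delta(M-1)$ is therefore preserved. Each move thus carries $\mu$ to $\mu'$, and $\mu$ is stationary under two columns of (3).

We integrate against $\mu$ by harmonic analysis on $GL_k(\mathbb C)$. For $\zeta\in\Lambda^k$, the principal-series character of a function $\Phi$ is

$$\Theta_\zeta(\Phi)=\int\Phi(M)\,J(z)^{-1}\sum_{\pi\in S_k}\prod_j[z_{\pi(j)}]^{\zeta_j}\,dM .$$

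Two classical facts hold for smooth, compactly supported $\Phi$ [12]. The first is the Gel'fand–Naimark inversion formula

$$\Phi(1)=C_k\int_{\Lambda^k}\Theta_\zeta(\Phi)\,|\Delta(\zeta)|^2\,d\zeta .\tag{15}$$

The second is that there are bi-invariant differential operators $\mathcal D_1,\dots,\mathcal D_k$ with $\Theta_\zeta(\mathcal D_l\Phi)=\big(\sum_j\zeta_j^l\big)\Theta_\zeta(\Phi)$.

Let $\chi$ be a function of $X$. By (14), the image of $\chi m$ under $M$ has character

$$\hat\chi(\zeta)=\mathbb E\Big(\chi\prod_j[z_j]^{\zeta_j}\Big).$$

The factor $J$ cancels, and the $k!$ terms of the character are the $k!$ factorizations. In particular, $\hat\chi$ is symmetric in $\zeta$. We claim that for $k<L/2$, and every $P$-integrable $\chi$ depending on a single row of $X$,

$$\int\chi\,d\mu=C_k\int_{\Lambda^k}\hat\chi(\zeta)\,|\Delta(\zeta)|^2\,d\zeta,\qquad \int|\chi|\,d\mu\le C\,\mathbb E|\chi| .\tag{16}$$

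Since $m$ is neither smooth nor compactly supported, we reach (16) in three steps.

First let $\chi\ge0$ be a smooth function of rows $1,\dots,k$, compactly supported where $c_{y,0}h_y\ne0$. Multiply it by a compactly supported cutoff $0\le\chi_1\le1$ in the other rows. The image measure is then a convolution $m_1*\Phi$, with $m_1$ compactly supported and $\Phi$ smooth and compactly supported, so (15) applies.

For any monomial $\mathcal D$ in the $\mathcal D_l$, the function $|\mathcal D\Phi|$ is at most a constant times the image density of the first $k$ factors of $m$. The $\mathcal D_l$ commute with convolution, $|\Theta_\zeta(\cdot)|\le\Theta_0(|\cdot|)$, and the image of all of $m$ has $\Theta_0=1$. The $k$ power sums vanish together only at $\zeta=0$. It follows that $\widehat{\chi\chi_1}$ decays faster than any power of $|\zeta|$, uniformly in $\chi_1$. Letting $\chi_1\uparrow1$ proves the identity in (16) for such $\chi$.

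Second, rows $1,\dots,d$ of $X$ involve only the $r^{(j)}_y$ with $1\le y\le d+k-j$. For a function of these rows, the other ratios can be integrated by (10). This gives

$$|\hat\chi(\zeta)|\le C\,\mathbb E|\chi|\prod_j(1+|\zeta_j|)^{-2\pi_j},\qquad \pi_j=\sum_{y=d+k-j+1}^{L}(1-\alpha_y-\beta_{y+j-1}).\tag{17}$$

By symmetry we may assume $|\zeta_1|\le\dots\le|\zeta_k|$, and then $|\Delta|^2\le C\prod_j(1+|\zeta_j|)^{2j-2}$. So (17) supplies an integrable bound whenever $\pi_j>j$ for all $j$.

Multiply all $\alpha_y,\beta_y$ temporarily by $\epsilon>0$. For $d=k$ and $\epsilon\to0$ we have $\pi_j\to L-2k+j>j$. For small $\epsilon$, dominated convergence therefore removes the cutoffs on rows $2,\dots,k$. This proves the identity for smooth, compactly supported $\chi\ge0$ of one row.

Third, take $d=1$. At $\epsilon=1$ the sum in (17), extended over all $L$ sites, equals $L/2$. Each of the $k-j+1$ omitted terms is less than one. Hence

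$$\pi_j>L/2-(k-j+1)\ge j,$$

and $\pi_j$ only increases when $\epsilon$ decreases. After multiplication by $\mathcal N$, the right side of the identity is thus holomorphic in a strip $0<\operatorname{Re}\epsilon<1+\delta$. The left side is the Laplace transform in $\epsilon$ of a positive measure. By Landau's theorem, such a transform is singular at a finite endpoint of its interval of convergence [13]. It must therefore converge, and agree with the right side, at $\epsilon=1$. The inequality in (16) now follows from (17), and both statements extend to integrable $\chi$ by density.

Taking $\chi=1$ shows that $\mu$ is finite. By (10),

$$\hat1(\zeta)=\prod_je^{-L[V(\zeta_j)-V(0)]},$$

and this does not change when parameters are exchanged.

It remains to compute the growth rate. A move changes at most one of $f_1,\dots,f_k$, and uses at most one outside value, $f_0$ or $f_{k+1}$. So $\det K$ depends only on $q$ and one row of $X$.

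To express it in the ratios, choose a basis $f^{(j)}$ of $\ker X$ with $Y_{j-1}\cdots Y_1f^{(j)}=\phi^{(j)}\in\ker Y_j$. The functionals $(Y_{j-1}\cdots Y_1f)_1$ are triangular on this basis. They are also triangular in $f_1,\dots,f_k$, with a determinant $\ell$ that is a product of factors $(1-r)^{-1}$. Hence $\ell\det(f^{(j)}_i)=\prod_j\phi^{(j)}_1$, and (12) gives

$$\det K=\frac{\ell}{\ell'}\prod_js_j .\tag{18}$$

Here $s_j$ is the factor by which the move entering $Y_j$ multiplies $\phi^{(j)}_1$. It equals one unless that move is at site $1$. Equation (18) shows that $\ln|\det K|$ is integrable, so (16) applies to its average over $q$.

Sum (16) over the moves that make up two columns. The terms containing $\ell$ telescope, since the $z_j$ are conserved and the parameters return to their initial values. For each $j$, site $1$ receives one up-move and one down-move, each with $s\sim\mathrm B(\frac58,\frac18)$.

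By (11), $z_j$ equals $s$ (for the up-move) or $1/s$ (for the down-move) times an independent factor. The other multipliers are independent of both. For the earlier factors, this is because the emitted coefficient is independent of their new ratios. The two moves therefore contribute $\hat1(\zeta)[\Xi(\zeta_j)+\Xi(-\zeta_j)]$, where

$$\Xi(\zeta)=\frac{\mathbb E\big(\ln|s|\,[s]^\zeta\big)}{\mathbb E[s]^\zeta}=\frac1{2i}\,\partial_\nu\ln\big[A_{5/8}(\zeta)A_{1/8}(\bar\zeta)\big].$$

Since $\Xi(\zeta)+\Xi(-\zeta)=2\operatorname{Re}F(\zeta^+)$, the mean of $\ln|\det K|$ per column under normalized $\mu$ is the right side of (5).

By the ergodic theorem, the time average of $\ln|\det K|$ converges in mean. It differs from the Euclidean growth rate of $k$-volumes by endpoint terms, which have a fixed law and vanish in probability after division by the length. By Oseledets' theorem, Lebesgue-almost every $k$-plane has volume growth rate $\gamma_1+\dots+\gamma_k$. As $\mu$ is absolutely continuous, (A) follows.

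We next prove (B). The gas turns out to condense on the line $n=0$. Extend $V$ to all of $\mathbb C$ by (4). It is harmonic off the imaginary axis and equals $\ln|\zeta|+o(1)$ at infinity. By the reflection formula, its normal derivative on either side of the axis is $2\pi\rho(\nu)$. Liouville's theorem then gives

$$V(\zeta)=2\int\ln|\zeta-i\nu|\,\rho(\nu)\,d\nu .$$

Let $\omega_R(\nu)=1/\big(\pi\sqrt{R^2-\nu^2}\big)$ be the arcsine density on $[-R,R]$. Differentiating (6) and passing to polar coordinates gives Abel's identity $\rho=\int_0^\infty\omega_R\,d\kappa(R)$. Decompositions of this type are standard in potential theory [14]. The logarithmic potential of $\omega_R$ is $\ln(R/2)+\mathcal G_R(\zeta)$, where the Green function $\mathcal G_R$ vanishes on $i[-R,R]$ and is positive elsewhere.

Given $k$, choose $R$ with $\kappa(R)=k/L$, and put $\rho_R=\int_0^R\omega_{R'}\,d\kappa(R')$. Then

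$$V(\zeta)-2\int\ln|\zeta-i\nu|\,\rho_R(\nu)\,d\nu=\text{const}+U(\zeta),\qquad U=2\int_R^\infty\mathcal G_{R'}\,d\kappa(R').\tag{19}$$

The function $U$ vanishes on $i[-R,R]$ and is positive elsewhere, so $\rho_R$ is the equilibrium density. Suppose $R\to R_0\in(0,\infty)$, and let $I=[-R_0-1,R_0+1]$. On $\Lambda$, outside the interior of $iI$, we have $U\ge c\ln(2+|\zeta|)$.

Both the gas and its restriction to $iI$ are determinantal. Their one-point densities are $e^{-LV(\zeta)}\sup_p|p(\zeta)|^2/\int|p|^2e^{-LV}$, the supremum being over polynomials of degree less than $k$. The maximum principle and (19) give

$$|p(\zeta)|^2e^{-LV(\zeta)}\le e^{-LU(\zeta)}\max_{i[-R,R]}|p|^2e^{-LV}.$$

On an interval of length $1/L$, the function $LV$ varies by $O(1)$, and a Legendre expansion gives $\max|p|^2\le k^2L\int|p|^2$. Both densities are therefore at most $CL^3e^{-LU}$. Since $F$ is bounded on $\Lambda^+$, restricting every particle to $iI$ changes (5) by $O(e^{-cL})$.

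For the restricted gas we use the loop-equation method [15]. Regard $V$ as an analytic function of the real variable $\nu$. For $\eta\notin I$, let

$$G(\eta)=\Big\langle\sum_j\frac1{\eta-\nu_j}\Big\rangle,\qquad G_0(\eta)=\int\frac{\rho_R(\nu)\,d\nu}{\eta-\nu},\qquad D=G-LG_0=O(\eta^{-2}).$$

Let $\mathcal C(\eta)$ be the variance, without complex conjugation, of the sum defining $G$. Write $[\,\cdot\,]_-$ for the part of a function that is holomorphic outside $I$ and vanishes at infinity. Integration by parts gives

$$G^2+\mathcal C=L[V'G]_-+O(e^{-cL}).$$

The error comes from the density at the endpoints of $I$.

Differentiating (19), and substituting $R'^2=R^2+\theta(\eta^2-R^2)$, we find

$$V'-2G_0=\sqrt{\eta^2-R^2}\;Q(\eta),\qquad Q(\eta)=\int_0^1\frac{\kappa'(R')}{R'}\,\frac{d\theta}{\sqrt{1-\theta}} .$$

By (6), $\kappa'(R')/R'$ is positive and analytic in $R'^2\ge0$. So $Q$ is analytic and bounded away from zero in a fixed neighborhood of $I$. Squaring the last identity shows that $G_0^2=[V'G_0]_-$. Subtracting this from the loop equation, dividing by $Q$ and projecting gives

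$$L\sqrt{\eta^2-R^2}\;D=\Big[\frac{D^2+\mathcal C+O(e^{-cL})}{Q}\Big]_- .\tag{20}$$

Fix a contour around $I$ within this neighborhood, and let $\|\cdot\|$ be the supremum on it. For $f$ holomorphic outside $I$ and zero at infinity, $\|[f/Q]_-\|\le C\|f\|$. This follows from Cauchy's formula on a slightly larger contour and the maximum principle.

Let $p_j$ be the orthonormal polynomials of $e^{-LV}$ on $I$. They obey $\nu p_j=a_{j+1}p_{j+1}+a_jp_{j-1}$, with bounded $a_j$. Write $f_{ij}=\int fp_ip_je^{-LV}$. The Christoffel–Darboux formula gives

$$\mathcal C=a_k^2\big(f_{kk}f_{k-1,k-1}-f_{k,k-1}^2\big),\qquad f(\nu)=(\eta-\nu)^{-2},\tag{21}$$

so $\mathcal C$ is bounded. Equation (20) now yields $\|D\|\le C(\|D\|^2+1)/L$. The empirical measure of a log-gas on a compact interval converges to its equilibrium measure [15], so $\|D\|=o(L)$. Hence $\|D\|=O(1/L)$.

Apply this estimate with $j$ and $j+1$ particles, where $j/L\to\kappa(R_0)$, and subtract. We obtain $f_{jj}\to\int f\omega_{R_0}$ for analytic $f$. The choices $f=\nu^2$ and $f=\nu^4$ give

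$$a_j^2+a_{j+1}^2\to R_0^2/2,\qquad a_{j-1}^2a_j^2+a_{j+1}^2a_{j+2}^2\to R_0^4/8 .$$

By the first limit, each product in the second is at most $R_0^4/16+o(1)$. Equality forces $a_j\to R_0/2$. The matrix elements in (21) then converge, by polynomial approximation of $f$. Thus $\mathcal C$, and by (20) also $LD$, converge to limits that depend only on $R_0$.

Finally, $F$ is holomorphic in the right half-plane and decays at infinity. The reflection formula gives $\operatorname{Im}F(i\nu)=-\pi\rho(\nu)\tanh2\pi\nu$. The integral of $F(\zeta)/\sqrt{\zeta^2+R^2}$ along the imaginary axis vanishes, and its real part reads

$$\int\operatorname{Re}F(i\nu)\,\omega_R(\nu)\,d\nu=2\int_R^\infty\frac{\rho(\nu)\tanh2\pi\nu}{\sqrt{\nu^2-R^2}}\,d\nu=g(R).$$

Inserting $G=LG_0+D$ into (5) therefore gives

$$\gamma_1+\dots+\gamma_k=L\int_0^{k/L}\hat\gamma(\kappa)\,d\kappa+\frac{c(R_0)}{L}+o(1/L).$$

The constant $c(R_0)$ is the same for $k$ and $k-1$. Subtracting the two expansions proves (B).

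The same formulas describe the two ends of the critical interval. By (19) with $R=0$, the potential $V$ has its unique minimum at the origin, so (5) gives $\gamma_1\to F(0)=b_c$. For $b>b_c$ we then have $\lambda^1_L\to b-b_c$, and the localization length stays finite. As $b\to0$, the integrals in (6) concentrate at $\nu=R+O(1)$, and

$$\sigma\sim R\sim\frac1{2\pi}\ln\frac1b .$$

At $b=0$ the two zero exponents are forced by the constraint in (2). The limiting density of the remaining exponents diverges logarithmically there.

Model (1) thus has a line of critical points whose amplitude $\sigma$ varies continuously and is known in closed form. Along this line the equal spacing of the exponents holds for all large even widths, while the ratios $2n-1$ require in addition that $\kappa L$ be close to an integer. We have not determined the $1/L$ structure at $b=0$, nor derived the typical $1/r$ decay that [1] infers from the ratios. It also remains open whether (8) survives when the law (2) is replaced by a general distribution of flux.

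---

[1] J. Miller and J. Wang, Phys. Rev. Lett. **76**, 1461 (1996).

[2] A. Furusaki, Phys. Rev. Lett. **82**, 604 (1999); P. Markoš and L. Schweitzer, Phys. Rev. B **76**, 115318 (2007).

[3] R. Gade and F. Wegner, Nucl. Phys. B **360**, 213 (1991); R. Gade, *ibid.* **398**, 499 (1993).

[4] A. W. W. Ludwig, M. P. A. Fisher, R. Shankar, and G. Grinstein, Phys. Rev. B **50**, 7526 (1994).

[5] P. W. Brouwer, C. Mudry, B. D. Simons, and A. Altland, Phys. Rev. Lett. **81**, 862 (1998); C. Mudry, P. W. Brouwer, and A. Furusaki, Phys. Rev. B **59**, 13221 (1999). For staggering in two dimensions see O. Motrunich, K. Damle, and D. A. Huse, Phys. Rev. B **65**, 064206 (2002).

[6] A. W. W. Ludwig, H. Schulz-Baldes, and M. Stolz, arXiv:1212.0322; A. Grabsch, arXiv:2611.34455.

[7] J. Shapiro, arXiv:2108.10978.

[8] T. Seppäläinen, Ann. Probab. **40**, 19 (2012); G. Barraquand and I. Corwin, Probab. Theory Relat. Fields **167**, 1057 (2017); M. Balázs, F. Rassoul-Agha, and T. Seppäläinen, Commun. Math. Phys. **370**, 303 (2019).

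[9] T. Lam and P. Pylyavskyy, Adv. Math. **230**, 1222 (2012); I. Corwin, Y. Gu, and E. Sorensen, *Periodic Pitman transforms and jointly invariant measures* (2024).

[10] É. Brunet and B. Derrida, Phys. Rev. E **61**, 6789 (2000); A. De Luca and P. Le Doussal, arXiv:2611.23981.

[11] S. Derkachov, V. Kazakov, and E. Olivucci, arXiv:1811.10623. Equation (10) is the chain rule for two-dimensional propagators used there.

[12] I. M. Gel'fand and M. A. Naimark, Trudy Mat. Inst. Steklov **36** (1950); Harish-Chandra, Trans. Amer. Math. Soc. **76**, 485 (1954); A. W. Knapp, *Representation Theory of Semisimple Groups* (Princeton, 1986), Chaps. VIII, X, XI.

[13] D. V. Widder, *The Laplace Transform* (Princeton, 1941), Chap. II, §5.

[14] V. S. Buyarov and E. A. Rakhmanov, Sb. Math. **190**, 791 (1999).

[15] K. Johansson, Duke Math. J. **91**, 151 (1998); S. Albeverio, L. Pastur, and M. Shcherbina, Commun. Math. Phys. **224**, 271 (2001); G. Borot and A. Guionnet, *ibid.* **317**, 447 (2013).
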